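# Which cuff lengths admit an ergodic twist? A resolution of the Kahn–Marković conjecture on flute surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahn and Marković conjectured that for any nondecreasing cuff lengths $\ell_n$, some choice of twists makes the geodesic flow on the tight flute surface ergodic. We show that such twists exist if and only if $\liminf(\ell_{n+1}-\ell_n)\le 0$. In particular the conjecture fails for $\ell_n=n$. The criterion needs no monotonicity and extends to flutes with handles. The obstruction is a sharp isoperimetric inequality that is independent of the twists. We also find the thresholds for completeness and ergodicity under random twists.

## 1. Introduction

Let $\ell=(\ell_n)_{n\ge1}$ be positive numbers. Put $\ell_0=0$ and
$$d_n=\ell_{n+1}-\ell_n\qquad(n\ge0).$$
Let $P_n$ be the hyperbolic pair of pants whose boundary components $\alpha_n,\alpha_{n+1},\beta_n$ have lengths $\ell_n,\ell_{n+1},0$, where length zero means a cusp. Glue $P_{n-1}$ to $P_n$ along $\alpha_n$ with relative twist $t_n\in\mathbb R/\mathbb Z$.

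The union $X^\circ$ may be incomplete. Attaching half-planes gives a complete hyperbolic surface $X=X(\ell,t)$, the *tight flute* ([3], [5, Theorem 3.4]). It is *of the first kind* if $X=X^\circ$. It is *parabolic* if it has no Green's function, or equivalently if its geodesic flow is ergodic. Parabolic surfaces are of the first kind.

Basmajian and Šarić [5, Theorem 5.1] proved that for every $\ell$ some $t$ makes $X(\ell,t)$ of the first kind. Basmajian, Hakobyan and Šarić [4, Question 1.9(3)] asked whether some $t$ makes it parabolic.

**Conjecture** (Kahn–Marković; see [9, Conjecture 1.1]). *For every nondecreasing $\ell$ there is $t$ such that $X(\ell,t)$ is parabolic.*

### Previous results

- By [4], $X$ is parabolic if $\sum e^{-(1-|t_n|)\ell_n/2}=\infty$, where $|t_n|\le\frac12$.
- Pandazis and Šarić [11] showed that for twists in $\{0,\frac12\}$, parabolicity is equivalent to being of the first kind.
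- Hakobyan, Pandazis and Šarić [9] proved the conjecture when $\ell_{n+1}=\ell_n$ infinitely often, and hence when one may enlarge the lengths. They state a stronger conjecture with twists in $\{0,\frac12\}$. They also ask for explicit Fenchel–Nielsen conditions that give non-parabolic flutes of the first kind.
- The paper [13] gives Fenchel–Nielsen criteria for being of the first kind, and records the conjecture as open.
- Bordenave, Dong and Šarić [6] solved the type problem for pants decompositions with bounded cuffs, where twists play no role.

To my knowledge, no sequence $\ell$ was known for which all twists fail.

### New results

Our first theorem allows handles. A *capped flute* is built as above, except that the curves $\beta_n$, $n\ge1$, have lengths $b_n\ge0$ with $\sup b_n<\infty$. To each $\beta_n$ with $b_n>0$ we glue a finite-area hyperbolic surface with one boundary geodesic, called a *cap*. We may also replace $P_0$ by a cap. The caps and their gluings along the $\beta_n$ are fixed, and only $t$ varies. This class contains the tight flutes and the Loch Ness monsters of [9].

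**Theorem A.** *For a capped flute with any positive lengths $\ell$, the following are equivalent.*

1. *$X(\ell,t)$ is parabolic for some $t$.*
2. *$X(\ell,t)$ is parabolic for some $t\in\{0,\frac12\}^{\mathbb N}$.*
3. *$X(\ell,t)$ is parabolic for a dense $G_\delta$ set of $t\in(\mathbb R/\mathbb Z)^{\mathbb N}$, in the product topology.*
4. *$\liminf_{n\to\infty}(\ell_{n+1}-\ell_n)\le0$.*

This disproves both conjectures and answers [4, Question 1.9(3)] for every $\ell$.

Let $h(X)$ be the Cheeger constant, the infimum of $\operatorname{length}(\partial\Omega)/\operatorname{area}(\Omega)$ over compact smooth domains. Let $\lambda_0(X)$ be the bottom of the spectrum and $\delta(X)$ the critical exponent.

**Theorem B.** *Suppose $d_n\ge d>0$ for all $n\ge0$. Then for every $t$, the tight flute $X=X(\ell,t)$ satisfies*
$$h(X)\ge h_d:=\frac{d}{\sqrt{d^2+4\pi^2}},\qquad \lambda_0(X)\ge\frac{h_d^2}{4},\qquad \delta(X)\le\frac12+\frac{\pi}{\sqrt{d^2+4\pi^2}}<1.$$
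*If $\ell_n=nd$, then $h(X)=h_d$ for every $t$. If one assumes only $\liminf d_n>0$, then still $\inf_t h(X(\ell,t))>0$.*

Below, "almost surely" refers to independent uniform twists.

**Theorem C.** *Let $X$ be a tight flute with $\ell$ nondecreasing.*

*(a) If $t_{n+1}=(1+d_n)/(2\ell_{n+1})$ for all $n\ge1$, then $X$ is of the first kind.*

*(b) $X$ is of the first kind with probability $1$ if $\sum1/\ell_n=\infty$, and with probability $0$ otherwise.*

*(c) If $\sum1/\ell_n^2=\infty$, then $X$ is almost surely parabolic. If $\sum1/\ell_n^2<\infty$ and $\sup d_n<\infty$, then $X$ is almost surely not parabolic.*

Thus $\ell_n=n$, $t_n=1/n$ is an explicit non-parabolic flute of the first kind, as requested in [9]. For $\ell_n=n^p$ the theorems give the following.

| Exponent | Parabolic twists | Almost every twist gives |
|---|---|---|
| $0<p\le\frac12$ | dense $G_\delta$ | parabolic |
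| $\frac12<p<1$ | dense $G_\delta$ | first kind, not parabolic |
| $p=1$ | none | first kind |
| $p>1$ | none | not of the first kind |

### Method and credit

The idea taken from [5] is to choose the twists one at a time so that escaping rays are held back. In §4 we do this for all rays at once. In §5 random twists do it for a countable dense family, as in [5].

The converse measures the cost of each pair of pants. The proof of [5, Theorem 8.2] shows that a closed geodesic turning round in $P_n$ has length at least $d_n-O(1)$. Lemma 2 removes the error term and shows that these costs add up.

For nondecreasing $\ell$, the implication (4)⇒(2) can also be deduced from the alternating-sum criterion of [9, §4]. Folding a symmetric flute onto a polygon comes from [11]. Reducing isoperimetric problems to closed geodesics is in the spirit of [1]. Pólya's urn is used to prove transience in [10].

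## 2. Preliminaries

Let $Y_n$ be the finite-area subsurface bounded by $\alpha_n$, and orient $\alpha_n$ as its boundary. Write $|c|$ for the length of a curve and $\mathcal E(u)=\int|\nabla u|^2$.

We also use *uncapped* flutes. These are the unions of the $P_n$ with $b_0=0$ and arbitrary $b_n\ge0$ for $n\geq 1$, with the geodesics $\beta_n$ left as boundary. There $Y_n=P_0\cup\dots\cup P_{n-1}$.

### Capacity

For $1\le k<m$, let $\operatorname{cap}(k,m)$ be the infimum of $\mathcal E(u)$ over locally Lipschitz $u:X\to[0,1]$ with $u=1$ on $Y_k$ and $u=0$ off $Y_m$. It is nonincreasing in $m$ and depends only on $t_{k+1},\dots,t_{m-1}$. It is continuous in these twists, because a small change of twist is realized by a bi-Lipschitz map with constant near $1$.

We use the classical test (see [2] and [4, §7]):

**(P)** *$X$ is parabolic if and only if $\operatorname{cap}(k,m)\to0$ as $m\to\infty$, for one, or equivalently every, $k$.*

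This is the usual test by compactly supported functions. Indeed, a bounded function can be cut off in finitely many cusps at arbitrarily small cost in energy. Also, if $X$ is parabolic then $X=X^\circ$, so every compact set lies in some $Y_m$.

Convex combinations of test functions give the serial rule: for disjoint intervals $[k_i,m_i]\subset[1,m]$,
$$\operatorname{cap}(1,m)^{-1}\ge\sum_i\operatorname{cap}(k_i,m_i)^{-1}.$$

**Lemma 1.** *Suppose $0<b_n\le M$ and $u:P_n\to[0,1]$ is Lipschitz. There is a Lipschitz $u^*:P_n\to[0,1]$ that equals $u$ on $\alpha_n\cup\alpha_{n+1}$, is constant near $\beta_n$, and satisfies $\mathcal E(u^*)\le K\mathcal E(u)$. Here $K\geq 1$ depends only on $M$.*

*Proof.* By the collar lemma [7], $\beta_n$ has a half-collar disjoint from the other cuffs and conformal to $[0,\kappa]\times\mathbb R/\mathbb Z$, with $\kappa=\kappa(M)$. Let $\bar u$ be the mean of $u$ on this flat cylinder. Replace $u$ there by $\bar u+\chi(u-\bar u)$, where $\chi$ is a fixed cutoff equal to $0$ near $\beta_n$ and $1$ at the other end. The Poincaré inequality on the cylinder and conformal invariance of energy give the bound. ∎

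### Hexagons

The pants $P_n$ has three seams:

- $\sigma_n$, from $\alpha_n$ to $\alpha_{n+1}$;
- $\zeta_n$, from $\alpha_n$ to $\beta_n$;
- $\eta_n$, from $\alpha_{n+1}$ to $\beta_n$.

Our convention is that $t_n\ell_n$ is the oriented distance on $\alpha_n$ from the foot of $\sigma_{n-1}$ to the foot of $\sigma_n$. If $P_0$ is replaced by a cap, measure $t_1$ from any fixed point. Let $q_n\in\alpha_n$ be the foot of $\zeta_n$, which is antipodal to the foot of $\sigma_n$. For $p\in\alpha_n$, let $\rho_n(p)$ be the distance from $p$ to $q_n$ along $\alpha_n$.

The seams cut $P_n$ into two copies of a right-angled hexagon $H_n\subset\mathbb H^2$, with an ideal vertex in place of each side of length zero. Let $f_n$ be the distance to the line containing $\sigma_n$, regarded as a $1$-Lipschitz function on $P_n$. On $\alpha_n$ and $\alpha_{n+1}$ it is arclength from the foot of $\sigma_n$. Each half-cuff is the common perpendicular of the two adjacent seams, so
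$$f_n\ge\ell_n/2\ \text{ on }\zeta_n,\qquad f_n\ge\ell_{n+1}/2\ \text{ on }\eta_n.\tag{2.1}$$

For $n\ge1$ the hexagon formula [7] gives the length $s_n$ of $\sigma_n$:
$$\cosh s_n=\frac{\cosh(b_n/2)+\cosh(\ell_n/2)\cosh(\ell_{n+1}/2)}{\sinh(\ell_n/2)\sinh(\ell_{n+1}/2)}.\tag{2.2}$$
Hence $\cosh s_n\ge\coth(\ell_n/2)$, that is, $\sinh s_n\ge1/\sinh(\ell_n/2)$.

Let $g,g'$ be the lines containing the sides of $H_n$ on $\alpha_n,\alpha_{n+1}$. If $x\in\mathbb R$ and $p\in g$ is at distance $|\ell_n/2-x|$ from $\sigma_n$, then
$$\sinh\operatorname{dist}(p,g')=\sinh s_n\cosh(\ell_n/2-x)\ge e^{-x}.\tag{2.3}$$
Folding $P_n$ onto $H_n$ shows that any path $c$ in $P_n$ from $p\in\alpha_n$ to $\alpha_{n+1}$ satisfies
$$\sinh|c|\ge e^{-\rho_n(p)}.\tag{2.4}$$

### The retraction

Suppose $n\ge1$ and $d_n\ge0$, in a tight or uncapped flute. Define $r_n:Y_{n+1}\to Y_n$ to be the identity on $Y_n$. Send $z\in P_n$ to the point of $\alpha_n$, in the same hexagon, at which $f_n$ equals $\min(f_n(z),\ell_n/2)$.

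By (2.1), both hexagons send $\zeta_n\cup\eta_n$ to $q_n$. Both send $\sigma_n$ to its foot. So $r_n$ is well defined and does not increase lengths. On $\alpha_{n+1}$ it collapses to $q_n$ the arc of length $d_n$ centred at the foot of $\eta_n$. It maps the rest of $\alpha_{n+1}$ onto $\alpha_n\setminus\{q_n\}$, preserving arclength and orientation.

Suppose also that $b_n=0$ and $\ell_n\ge2$. The right side of (2.2) decreases in $\ell_{n+1}$, so $s_n\le2/\sinh(\ell_n/2)$. By (2.1), each $p\in\alpha_n\setminus\{q_n\}$ is joined to its preimage in $\alpha_{n+1}$ by a level arc of $f_n$ inside $P_n$. This arc has length
$$s_n\cosh\big(\ell_n/2-\rho_n(p)\big)\le5e^{-\rho_n(p)}.\tag{2.5}$$

## 3. The obstruction

Write $\beta_{-1}=\alpha_0$. The first homology of an uncapped flute is freely generated by the classes $[\beta_j]$, $j\ge-1$, oriented so that $[\alpha_n]=\sum_{j<n}[\beta_j]$.

**Lemma 2.** *Consider an uncapped flute with $\ell$ nondecreasing and arbitrary twists. Let $c$ be a closed curve with $[c]=\sum w_j[\beta_j]\neq0$, and let $S=\{j:w_j\ne0\}$. Then*
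$$|c|\ \ge\sum_{j\in S,\ j>\min S}d_j .$$

*Proof.* We induct on $m$ such that $c\subset Y_m$. There is nothing to prove when $S$ has one element.

If $c\subset Y_1$ and $S=\{-1,0\}$, then $c$ has nonzero intersection number with both $\sigma_0$ and $\eta_0$. By (2.1), $f_0$ takes on $c$ the value $0$ and a value at least $\ell_1/2$. So $|c|\ge\ell_1=d_0$.

Now let $c\subset Y_{n+1}$, $n\geq1$, with $|S|\ge2$, and put $c'=r_n\circ c$. Since $r_n$ sends $[\alpha_{n+1}]$ to $[\alpha_n]$, it kills $[\beta_n]$. Thus $[c']$ has support $S\setminus\{n\}$. If $n\notin S$, use $|c|\ge|c'|$ and induction.

If $n\in S$, then $c$ meets $\eta_n$, since $\pm w_n$ is their intersection number. Define
$$\varphi_n=(f_n-\ell_n/2)^+\ \text{ on }P_n,\qquad\varphi_n=0\ \text{ on }Y_n.$$
This function is $1$-Lipschitz and is at least $d_n/2$ on $\eta_n$. The map $r_n$ sends $\{\varphi_n>0\}$ to the point $q_n$. Since $[c']\ne0$, the function $\varphi_n$ vanishes somewhere on $c$. So $c$ spends length at least $d_n$ in $\{\varphi_n>0\}$. Therefore $|c|\ge|c'|+d_n$, and induction finishes the proof. ∎

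**Proposition 3.** *Let $F$ be an uncapped flute, completed by half-planes, with $d_n\ge d>0$ for all $n\ge0$. Let $\Omega\subset F$ be a compact smooth domain that contains a neighbourhood of each boundary geodesic it meets. Then*
$$|\partial\Omega\setminus\partial F|\ge h_d\operatorname{area}(\Omega).$$
*Consequently, if $u$ is bounded, locally Lipschitz, zero off some $Y_m$, and constant near each boundary geodesic, then*
$$\mathcal E(u)\ge\frac{h_d^2}{4}\int_Fu^2.\tag{3.1}$$

*Proof.* Filling in the cusps and holes turns $F$ into a plane. For a smooth Jordan curve $c$ in the interior of $F$, let $\Omega_c$ be the part of $F$ inside $c$. Each component of $\Omega$ lies inside its outer boundary curve. So it suffices to show that $|c|\ge h_d\operatorname{area}(\Omega_c)$.

If $\Omega_c$ is a disc or a once-punctured disc, lift it to the upper half-plane or to its quotient by $z\mapsto z+1$. Stokes' theorem gives $\operatorname{area}(\Omega_c)=|\int_c dx/y|\le|c|$.

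Otherwise $c$ is homotopic to a simple closed geodesic $\gamma$, which may be a boundary geodesic. If $c$ encloses $k$ cusps and holes, then Gauss–Bonnet and Lemma 2 give
$$\operatorname{area}(\Omega_\gamma)=2\pi(k-1),\qquad|\gamma|\ge(k-1)d.$$
Attach funnels to $F$ and pass to the annular cover associated with $\gamma$. Its metric is $d\tau^2+\cosh^2\tau\,d\theta^2$, with $\theta\in\mathbb R/|\gamma|\mathbb Z$ and $\tau$ increasing outwards. Let $\tilde c$ be the closed lift of $c$, oriented so that $\int_{\tilde c}d\theta=|\gamma|$.

A homotopy from $\gamma$ to $c$ covers almost every point with signed multiplicity equal to the difference of the two winding numbers. Lifting the homotopy and applying Stokes' theorem gives
$$A:=\operatorname{area}(\Omega_c)-\operatorname{area}(\Omega_\gamma)=\int_{\tilde c}\sinh\tau\,d\theta.$$
Put $a=2\pi/\sqrt{d^2+4\pi^2}$. Then $ad=2\pi h_d$ and $a^2+h_d^2=1$. By Cauchy–Schwarz, $|a+h_d\sinh\tau|\le\cosh\tau$. Hence
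$$|c|\ge\int_{\tilde c}(a+h_d\sinh\tau)\,d\theta=a|\gamma|+h_dA\ge h_d\big(2\pi(k-1)+A\big)=h_d\operatorname{area}(\Omega_c).$$

Inequality (3.1) follows by Cheeger's argument [8]. After cutting off in the cusps and smoothing, we may assume that $u$ is smooth with compact support. The coarea formula for $u^2$ then gives
$$h_d\int u^2\le\int|\nabla(u^2)|\le2\|u\|_2\,\mathcal E(u)^{1/2}.\qquad∎$$

### Proof of (1)⇒(4) in Theorem A

Suppose $\inf_{n\ge N}d_n>0$ for some $N\geq1$. Define
$$\ell'_n=n\ell_N/N\quad(n\le N),\qquad\ell_n'=\ell_n\quad(n\ge N).\tag{3.2}$$
All increments of $\ell'$ are at least some $d>0$. Let $F$ be the uncapped flute with lengths $\ell'$ and twists $t$, with the given $b_n$ for $n\ge N$ and cusps for $n<N$.

Let $u$ be a test function for $\operatorname{cap}(N,m)$ on $X$. Restrict it to $P_N\cup\dots\cup P_{m-1}$, which is also a subsurface of $F$, and apply Lemma 1 wherever $b_n>0$. Extend it to $F$ by $1$ inside $\alpha_N$ and by $0$ outside $\alpha_m$. By (3.1),
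$$K\,\mathcal E(u)\ge\tfrac14h_d^2\cdot2\pi N.$$
This bound is independent of $m$, so $X$ is not parabolic by (P). ∎

### Proof of Theorem B

Proposition 3 with all $b_n=0$ gives $h(X)\ge h_d$. Cheeger's inequality gives $\lambda_0\ge h_d^2/4$. If $\delta\ge\frac12$, then $\lambda_0=\delta(1-\delta)$ by [12]. So $(2\delta-1)^2\le1-h_d^2$, which is the stated bound.

Now let $\ell_n=nd$ and fix $n\geq1$. Let $\omega$ be a geodesic arc outside the interior of $Y_n$, perpendicular to $\alpha_n$ at both ends. Let $m\geq n$ be least such that $\omega$ is homotopic into $Y_m$ relative to its endpoints. By convexity $\omega\subset Y_m$, so $m>n$. Since $Y_m\setminus\eta_{m-1}$ deformation retracts to $Y_{m-1}$, the arc meets $\eta_{m-1}$. The function $\varphi_{m-1}$ then shows that $|\omega|\ge d$.

Hence the outer half-collar of $\alpha_n$ of any width less than $d/2$ is embedded. Take the width $w$ with $\sinh w=d/2\pi$. For the $w$-neighbourhood of $Y_n$, the ratio of boundary length to area is
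$$\frac{nd\cosh w}{2\pi n+nd\sinh w}=\tanh w=h_d.$$
Truncating the cusps far out gives $h(X)\le h_d$.

Finally suppose only that $\liminf d_n>0$, and define $\ell'$ by (3.2). For $n<N$, fix bi-Lipschitz maps between corresponding pants that have constant speed on the cuffs and preserve the feet of the seams. They give a bi-Lipschitz map $X(\ell,t)\to X(\ell',t)$ that is isometric outside $Y_N$, with constant independent of $t$. Thus $\inf_th(X(\ell,t))>0$. ∎

## 4. Choosing parabolic twists

Clearly (2) and (3) each imply (1). We prove that (4) implies both.

Fix $N$ and arbitrary $t_1,\dots,t_N$. By (4) there is an infinite set $G$ of integers $n\ge N$ with
$$\sum_{n\in G}d_n^+<\infty.$$

Lay out the hexagons $H_N,H_{N+1},\dots$ in the Poincaré disc, each attached to the next along their common half-cuff. Let $A_n$ be the half-cuff on $\alpha_n$. Seen in the direction of increasing $n$, it has a left and a right endpoint. At each step we may use $H_n$ or its mirror image. We choose by the following rule.

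> The seam $\sigma_n$ joins the right endpoints of $A_n$ and $A_{n+1}$ if $n\in G$, and the left endpoints otherwise.

Doubling along the seams gives $\bigcup_{n\ge N}P_n$ with $t_n\in\{0,\frac12\}$ for $n>N$. Let $\Phi$ be the folding map from this union to the disc. It is isometric on each hexagon and at most two-to-one.

Let $g_n$ be the line containing $A_n$, and $U_n$ the closed half-plane bounded by $g_n$ that contains $H_n$. Then $U_{n+1}\subset U_n$.

**Claim.** $\bigcap U_n=\emptyset$.

Otherwise a geodesic segment from $A_N$ to a point of the intersection meets the lines $g_n$ in order, at points $p_n$. The distances $\epsilon_n=\operatorname{dist}(p_n,p_{n+1})$ have finite sum. Let $x_n$ be the signed distance along $g_n$ from the left endpoint of $A_n$ to $p_n$, positive towards the right.

If $n\notin G$, then $x_n$ and $x_{n+1}$ are the signed distances of $p_n$ and $p_{n+1}$ from the line containing $\sigma_n$. If $n\in G$, these signed distances are $\ell_n/2-x_n$ and $\ell_{n+1}/2-x_{n+1}$. Signed distance is $1$-Lipschitz, so
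$$x_{n+1}\le x_n+\epsilon_n+\tfrac12d_n\mathbf 1_{n\in G}.$$
Thus $x_n\le C$ for some $C$ and all $n$. For $n\in G$, (2.3) now gives $\sinh\epsilon_n\ge e^{-C}$. Since $G$ is infinite, this contradicts $\sum\epsilon_n<\infty$ and proves the claim.

The $U_n$ therefore shrink, in the Euclidean metric, to a point $\xi$ of the unit circle. Let $T>0$ be the Euclidean distance from $\xi$ to $A_N$, and let $0<\varepsilon<T$. Let $v(z)$ be
$$\frac{\log(|z-\xi|/\varepsilon)}{\log(T/\varepsilon)}$$
truncated to $[0,1]$. Then $v\circ\Phi$ equals $1$ on $\alpha_N$ and vanishes on $P_n$ for all large $n$. By conformal invariance its energy is at most $4\pi/\log(T/\varepsilon)$.

Apply Lemma 1, extend by constants over the caps, and extend by $1$ over $Y_N$. Letting $\varepsilon\to0$ shows that $\operatorname{cap}(N,m)\to0$. So $X$ is parabolic.

Taking $N=1$ and $t_1=0$ proves (2). Since $N$ and $t_1,\dots,t_N$ were arbitrary, the parabolic twists are dense. By (P) they form the set
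$$\bigcap_j\bigcup_m\{t:\operatorname{cap}(1,m)<1/j\},$$
which is a $G_\delta$. This proves (3) and completes the proof of Theorem A. ∎

## 5. Flutes of the first kind

From now on $X$ is a tight flute and $\ell$ is nondecreasing. If $\ell$ is bounded, the collars of the $\alpha_n$ have moduli bounded below. Then $X$ is parabolic for all $t$ and Theorem C holds. So assume $\ell_n\to\infty$.

Composing the maps $r_j$ gives retractions $R_n:X^\circ\to Y_n$. They do not increase lengths, and $R_n$ sends $X^\circ\setminus Y_n$ into $\alpha_n$. A *thread* is a sequence $x_n\in\alpha_n$ with $r_n(x_{n+1})=x_n$. We use the following criterion; compare [13].

**Lemma 4.** *$X^\circ$ is incomplete if and only if some thread satisfies $\sum e^{-\rho_n(x_n)}<\infty$.*

*Proof.* Given such a thread, (2.5) joins its points, for large $n$, by a path of finite length that leaves every $Y_n$. So $X^\circ$ is incomplete.

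Conversely, suppose $X^\circ$ is incomplete. Each $Y_n$ is complete, so some path $c$ of finite length starts on $\alpha_1$ and eventually leaves every $Y_n$. Let $p_n$ be its last point on $\alpha_n$, and $\epsilon_n$ its length between $p_n$ and $p_{n+1}$. By (2.4), $e^{-\rho_n(p_n)}\le\sinh\epsilon_n$.

The image under $R_n$ of the part of $c$ after $p_n$ is a path in $\alpha_n$ of length at most $|c|$. It converges to a point $x_n$. These points form a thread, and $\rho_n(x_n)\ge\rho_n(p_n)-|c|$. Hence
$$\sum e^{-\rho_n(x_n)}\le e^{|c|}\sum\sinh\epsilon_n<\infty.\qquad∎$$

**Proof of Theorem C(a).** If $X^\circ$ is incomplete, some thread has $\rho_n(x_n)\ge1$ for all large $n$. Let $z_n\in[0,\ell_n)$ be the oriented distance from $q_n$ to $x_n$. For large $n$, the description of $r_n$ on $\alpha_{n+1}$ gives
$$z_{n+1}\equiv z_n+\tfrac12d_n-t_{n+1}\ell_{n+1}\equiv z_n-\tfrac12\pmod{\ell_{n+1}}.$$
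Since $z_n\ge1$, this means $z_{n+1}=z_n-\frac12$ for all large $n$, which is impossible. ∎

For random twists we regard each $P_n$ as a fixed object and only the gluings as random. Conditionally on all other twists, the gluing along $\alpha_n$ is a uniformly random rotation.

**Proof of Theorem C(b).** Fix $N$ and a point $y$ of $\alpha_N\subset P_{N-1}$. Put $y_N=y$, and let $y_{n+1}\in\alpha_{n+1}$ be the preimage of $y_n$ under $r_n$. Given $t_1,\dots,t_{n-1}$, the point $y_n\in\partial Y_n$ is known and $q_n$ is uniform on $\partial Y_n$. In particular the preimage is almost surely unique.

We have $\mathbb E\,e^{-\rho_n(y_n)}\le2/\ell_n$. If $\sum1/\ell_n<\infty$, Lemma 4 shows that $X^\circ$ is almost surely incomplete.

Suppose $\sum1/\ell_n=\infty$. The event $\rho_n(y_n)\le1$ has conditional probability $\min(1,2/\ell_n)$, so almost surely it occurs for some $n\ge N$. Almost surely this holds simultaneously for all $N$ and all $y$ in a fixed countable dense subset of $\alpha_N$.

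If $X^\circ$ were then incomplete, some thread would have $\rho_n(x_n)>2$ for all $n\ge N$, for some $N$. Choose $y$ in the dense set within distance $1$ of $x_N$. Arcs that miss $q_n$ lift isometrically under $r_n$, so $y_n$ stays within distance $1$ of $x_n$. Thus $\rho_n(y_n)>1$ for all $n\ge N$, a contradiction. ∎

## 6. The type of a randomly twisted flute

We prove the two halves of Theorem C(c).

### Divergence implies parabolicity

Distances here are measured in $X^\circ$.

**Lemma 5.** *Suppose $k\le n$ and $2\le\ell_k\le\ell_n\le2L$. For each fixed $z\in P_n$,*
$$\mathbb P\big(\operatorname{dist}(z,Y_k)<\tfrac15\big)\le e^{-(n-k)/L}.$$

*Proof.* Put $x_j=R_j(z)$. Suppose a path of length less than $\frac15$ joins $z$ to $Y_k$. For $k\le j<n$, let $p_j$ be its first point on $\alpha_j$. Applying $R_j$ shows that $p_j$ is within $\frac15$ of $x_j$ along $\alpha_j$. The path crosses $P_j$ just before reaching $p_j$, so (2.4) gives $e^{-\rho_j(p_j)}\le\sinh\frac15<e^{-3/2}$. Hence $\rho_j(x_j)>1$ for all $k\le j<n$.

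Reveal the twists in the order $t_n,t_{n-1},\dots,t_{k+1}$. Before $t_{j+1}$ is revealed, $x_{j+1}$ is a known point of $P_{j+1}$. As a point of $P_j$ it is uniform on $\alpha_{j+1}$. The preimage of $\{\rho_j\le1\}$ in $\alpha_{j+1}$ has length at least $2$. So the conditional probability that $\rho_j(x_j)>1$ is at most $1-2/\ell_{j+1}\le e^{-1/L}$. Multiplying these bounds proves the lemma. ∎

Assume $\sum\ell_n^{-2}=\infty$. For $i\ge1$ let $N_i$ be the size of the block $\{n:2^i\le\ell_n<2^{i+1}\}$. Then $\sum N_i4^{-i}=\infty$. This remains true if we keep only the blocks with $N_i\ge4^i/i^2$.

Fix such a block $[a,m]$, and write $L=2^i$, $N=N_i$ and $J=\lfloor N/2\rfloor$. On $Y_m$ define
$$v=\frac1J\sum_{k=a}^{a+J-1}\big(1-10\operatorname{dist}(\cdot,Y_k)\big)^+.$$
Then $v=1$ on $Y_a$. For $a\le n<m$ and almost every $z\in P_n$,
$$|\nabla v(z)|\le\frac{10}J\sum_{k=a}^n\mathbf 1\{\operatorname{dist}(z,Y_k)<\tfrac15\}.$$
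By Lemma 5 and Minkowski's inequality, the right side has $L^2(\mathbb P)$-norm at most $CL/N$, with $C$ absolute. Each $P_n$ has area $2\pi$, so
$$\mathbb E\,\mathcal E(v)\le C'L^2/N.$$

Choose $20L$ equally spaced fixed points on $\alpha_m\subset P_m$. If $v$ does not vanish on all of $\alpha_m$, one of them is at distance less than $\frac15$ from $Y_{a+J-1}$. By Lemma 5 this has probability at most $20Le^{-N/(2L)}$, which tends to $0$ as $i\to\infty$.

When $v$ does vanish on $\alpha_m$, its extension by zero is a test function for $\operatorname{cap}(a,m)$. By Markov's inequality, for all large retained $i$ the event
$$\operatorname{cap}(a,m)^{-1}\ge\frac{N_i4^{-i}}{4C'}$$
has probability at least $\frac12$.

These events depend on disjoint sets of twists, so they are independent. Hence the sum of $N_i4^{-i}$ over those that occur is almost surely infinite. The serial rule and (P) show that $X$ is almost surely parabolic. ∎

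### Convergence implies non-parabolicity

Assume $d_n\le D$ for all $n$ and $\sum\ell_n^{-2}<\infty$. Constants $C$ now depend only on $D$. Fix $N$ with $\ell_N\ge10$, and let $m>N$. For $N\le n\le m$, let $\mu_n$ be the image under $R_n$ of normalized arclength on $\alpha_m$.

**Step 1: an urn estimate.** For every fixed arc $I$ of $\alpha_n\subset P_{n-1}$ with $|I|\le1$,
$$\mathbb E\,\mu_n(I)^2\le(1+D)/\ell_n^2.\tag{6.1}$$

To see this, put $I_j=\alpha_j\cap R_n^{-1}(I)$ and $M_j=|I_j|/\ell_j$ for $j\ge n$, so that $\mu_n(I)=M_m$. We have $|I_{j+1}|=|I_j|+d_j\mathbf 1_{q_j\in I_j}$, and therefore
$$M_{j+1}-M_j=\frac{d_j}{\ell_{j+1}}\big(\mathbf 1_{q_j\in I_j}-M_j\big).$$
Given $t_1,\dots,t_{j-1}$, the event $q_j\in I_j$ has probability $M_j$. So $(M_j)$ is a martingale, and
$$\mathbb EM_m^2\le M_n^2+M_n\sum_{j\ge n}\frac{d_j^2}{\ell_{j+1}^2}\le\frac1{\ell_n^2}+\frac D{\ell_n}\sum_{j\ge n}\Big(\frac1{\ell_j}-\frac1{\ell_{j+1}}\Big).$$
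This is (6.1).

**Step 2: a local estimate.** Let $u$ be a test function for $\operatorname{cap}(N,m)$, and $\mathcal E_n$ its energy on $P_n$. For $x$ on a cuff, let $\bar u(x)$ be the mean of $u$ over the arc of that cuff of length $2$ centred at $x$. We claim that for $n\ge N$ and $x\in\alpha_{n+1}$,
$$|\bar u(x)-\bar u(r_nx)|\le Ce^{-\rho_n(r_nx)/2}\,\mathcal E_n^{1/2}.\tag{6.2}$$

If $\rho_n(r_nx)>1$, then $r_n$ maps one averaging arc isometrically onto the other. Corresponding points are joined by level arcs of $f_n$. By (2.5) and the coarea formula, these sweep out a region of area at most $Ce^{-\rho_n(r_nx)}$. The left side of (6.2) is at most the integral of $|\nabla u|$ over this region. Cauchy–Schwarz gives (6.2).

If $\rho_n(r_nx)\le1$, then by (2.5) both averaging arcs, folded into $H_n$, lie within distance $D+8$ of $q_n$. Let $Q$ be the intersection of $H_n$ with the closed ball of that radius about $q_n$. It is convex and contains the right triangle with unit legs along $\alpha_n$ and $\zeta_n$.

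In the Klein model centred at $q_n$, the set $Q$ is thus a bounded Euclidean convex domain containing a disc of definite radius. The two metrics are uniformly comparable on it. The trace and Poincaré inequalities therefore give
$$\int_{\partial Q}|u-u_Q|\le C\|\nabla u\|_{L^2(Q)}$$
with a uniform constant, where $u_Q$ is the mean of $u$ on $Q$. Apply this to the two copies of $Q$ in $P_n$. They share a unit segment of $\zeta_n$, so their means differ by at most $C\mathcal E_n^{1/2}$. Their boundaries together contain both averaging arcs, and (6.2) follows.

**Step 3: summation.** We have $\bar u=1$ on $\alpha_N$ and $\bar u=0$ on $\alpha_m$. For $x\in\alpha_m$, telescope along $x,R_{m-1}x,\dots,R_Nx$, and then average over $x$. By (6.2),
$$1\le C\sum_{n=N}^{m-1}W_n\,\mathcal E_n^{1/2},\qquad W_n=\int_{\alpha_{n+1}}e^{-\rho_n(r_nx)/2}\,d\mu_{n+1}(x).$$
The $W_n$ do not depend on $u$. Cauchy–Schwarz gives $\operatorname{cap}(N,m)^{-1}\le C\sum W_n^2$.

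Divide $\alpha_{n+1}\subset P_n$ into fixed arcs of lengths between $\frac12$ and $1$. Since $d_n\le D$, the maxima of $e^{-\rho_n(r_nx)/2}$ on these arcs have sum at most $C$. By (6.1) and Minkowski's inequality, $\mathbb EW_n^2\le C/\ell_{n+1}^2$. Hence
$$\mathbb E\big[\operatorname{cap}(N,m)^{-1}\big]\le C\sum_{n>N}\ell_n^{-2}$$
for every $m$. By monotone convergence, $\lim_m\operatorname{cap}(N,m)>0$ almost surely. By (P), $X$ is almost surely not parabolic. This completes the proof of Theorem C. ∎
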